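# Traces on ultraproducts of W\*-bundles from comparison of projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaccaro proved that limit traces are weak\*-dense in the trace space of a tracial ultraproduct of factorial W\*-bundles whose bases have bounded covering dimension. His proof rests on the commutator theorem of Fack and de la Harpe. We give a short proof that needs only one comparison of two projections in each fibre. Like the original argument, it applies to countably incomplete ultrafilters. A second elementary argument covers every ultrafilter. It also solves the trace problem for all factorial W\*-bundles over finite-dimensional spaces.

## 1. Introduction

A *trace* is a tracial state. A *W\*-bundle* over a compact Hausdorff space $K$ [Oz] is a unital C\*-algebra $M$ with a unital central copy of $C(K)$ and a faithful tracial conditional expectation $E:M\to C(K)$, such that the closed unit ball is complete for $\|a\|_2=\|E(a^*a)\|^{1/2}$. Each $\lambda\in K$ gives a trace $\tau_\lambda(a)=E(a)(\lambda)$, with GNS representation $\pi_\lambda$. The bundle is *factorial* if every *fibre* $N_\lambda=\pi_\lambda(M)''$ is a factor, that is, if every $\tau_\lambda$ is an extreme trace.

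Given W\*-bundles $(M_i,K_i,E_i)_{i\in I}$ and an ultrafilter $\mathcal U$ on $I$, their *tracial ultraproduct* is
$$\mathcal M=\prod_i M_i\Big/\Big\{(a_i):\lim_{\mathcal U}\|a_i\|_2=0\Big\}.$$
With $E=(E_i)_i$, it is a W\*-bundle over the spectrum $\sum^{\mathcal U}K_i$ of $E(\mathcal M)$ [BBSTWW, Proposition 3.9]. The *limit traces* are the maps $(a_i)\mapsto\lim_{\mathcal U}\int E_i(a_i)\,d\mu_i$, where $\mu_i$ is a Radon probability measure on $K_i$.

The following is the main theorem of [V], where it is stated for free ultrafilters on an arbitrary index set.

**Theorem A** ([V, Theorem 1.3]). *Let $(M_i)_{i\in I}$ be factorial W\*-bundles over compact Hausdorff spaces $K_i$ with $\dim K_i\le d<\infty$, and let $\mathcal U$ be an ultrafilter on $I$. Then the limit traces are weak\*-dense in the trace space $T(\mathcal M)$, and $\mathcal M$ is factorial.*

### Previous work

The only earlier proof I know is Vaccaro's. It uses the Fack–de la Harpe theorem [FH, Theorem 2.3] to write a self-adjoint element of trace zero in a fibre as a sum of ten commutators with controlled norms. It glues these with a coloured partition of unity, and passes from $I=\mathbb N$ to general $I$ by continuous model theory. Vaccaro also shows that the dimension bound cannot be dropped. Related density theorems assume regularity instead, such as $\mathcal Z$-stability with exactness [Oz, Theorem 8] or property $\Gamma$ [CCEGSTW]. General criteria for norm ultraproducts are given in [APRT].

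### What is new

**A shorter proof (Section 3).** There is no need to express trace-zero elements as sums of commutators. It is enough to shrink a self-adjoint contraction by the factor $3/4$, modulo commutators and the centre. For every trace $\tau$, this gives $\|\tau-\tau\circ E\|\le\frac34\|\tau-\tau\circ E\|$. The shrinking comes from comparing one spectral projection with its complement. The proof uses no commutator theorem, iteration or model theory.

This proof requires $\mathcal U$ to be *countably incomplete*, meaning that there are $\varepsilon_i>0$ with $\lim_{\mathcal U}\varepsilon_i=0$. Every free ultrafilter on $\mathbb N$ has this property. So does every free ultrafilter on $I$, unless $|I|$ is at least a measurable cardinal.

The argument in [V, §5.2] tacitly needs the same property. Łoś's theorem shows there that an infimum of 2-norms is zero. One needs this infimum to be attained before applying a trace that is not known to be 2-norm continuous.

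**Every ultrafilter (Section 4).** For a countably complete ultrafilter, the ultrapower of a 2-norm separable bundle is the bundle itself. Theorem A then says that every trace on that bundle comes from a measure on its base. This is an instance of the *trace problem* [CCEGSTW, Question 1.1]. We settle it by general position, again with textbook tools only.

**Theorem B.** *Let $(M_i)_{i\in I}$ be as in Theorem A. Every trace $\tau$ on the $\ell^\infty$-product $\prod_iM_i$ satisfies $\tau=\tau\circ E$, where $E=(E_i)_i$. In particular, every trace on a factorial W\*-bundle over a finite-dimensional space $K$ has the form $a\mapsto\int_K E(a)\,d\mu$.*

The last assertion was known for bundles with property $\Gamma$ [Ev], and for trivial bundles with II$_1$ factor fibre and $\dim K\le1$ [FV, Theorem 1.2]. As far as I know, it is new in general. Sections 3 and 4 are independent of each other.

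### Sources of ideas

Lemma 1 is classical barycentric subdivision (compare [BK, Lemma 3.2]), and Section 3 uses it for gluing as [V] does. The Hahn–Banach reduction is as in [Oz] and [V]. Lemma 2 is a variant of the first step in Dixmier's averaging theorem [Di, Part III, Chapter 5]. Uniform Dixmier estimates were applied to ultraproducts in [ART]. Approaching the trace problem through comparison follows [Ev] and [FV]. The Baire argument is modelled on general position proofs in dimension theory.

## 2. Preliminaries

Write $\|a\|_{2,\lambda}=\tau_\lambda(a^*a)^{1/2}$. This is continuous in $\lambda$, and its maximum is $\|a\|_2$. We also write $\tau_\lambda$ for the induced faithful normal trace on $N_\lambda$.

For $f\in C(K)$ we have $\pi_\lambda(f)=f(\lambda)1$. The representation $\bigoplus_\lambda\pi_\lambda$ is faithful, so inequalities and norm bounds can be checked fibrewise. By Kaplansky's density theorem, every contraction in $N_\lambda$ is a $\|\cdot\|_{2,\lambda}$-limit of images of contractions in $M$. Products and adjoints are 2-norm continuous on bounded sets.

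**Reduction.** *To prove Theorem A, it suffices to show that*
$$\tau=\tau\circ E\qquad\text{for every }\tau\in T(\mathcal M).\tag{1}$$

Indeed, let $a=(a_i)\in\mathcal M$ with each $a_i$ self-adjoint, and let $\lambda_i\in K_i$ maximize $E_i(a_i)$. Then (1) gives
$$\tau(a)=\tau(E(a))\le\lim_{\mathcal U}\tau_{\lambda_i}(a_i).$$
So no self-adjoint element separates $\tau$ from the convex set of limit traces, and Hahn–Banach gives density. Moreover, (1) identifies $T(\mathcal M)$ affinely with the Radon probability measures on $\sum^{\mathcal U}K_i$. Point masses are extreme, so $\mathcal M$ is factorial.

**Lemma 1.** *Let $K$ be compact Hausdorff with $\dim K\le d$, and let $U_\lambda$ be an open neighbourhood of $\lambda$ for each $\lambda\in K$. There is a finite partition of unity $(g_s)$, indexed by $S_0\sqcup\dots\sqcup S_d$, such that each $g_s$ vanishes outside some $U_{\lambda_s}$, and $g_sg_{s'}=0$ for distinct $s,s'$ in the same $S_j$.*

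*Proof.* By the definition of covering dimension, there is a partition of unity $f_1,\dots,f_n$ such that each $f_k$ vanishes outside some $U_\lambda$ and at most $d+1$ of them are nonzero at any point. Let $S_j$ consist of the subsets of $\{1,\dots,n\}$ of size $j+1$, and put
$$g_s=|s|\Big(\min_{k\in s}f_k-\max_{k\notin s}f_k\Big)_+,\qquad\text{where }\max\emptyset=0.$$
For $k\in s$, the function $g_s$ vanishes wherever $f_k$ does.

At a given point, list the values of the $f_k$ as $t_1\ge t_2\ge\cdots$, padded with zeros. At most one $s$ of size $l$ has $g_s\ne0$ there, and $\sum_{|s|=l}g_s=l(t_l-t_{l+1})$. Since $t_{d+2}=0$, summing over $l\le d+1$ gives $\sum_sg_s=\sum_lt_l=1$. ∎

## 3. The short proof

**Lemma 2.** *Let $h$ be a self-adjoint contraction in a factor $N$. There are contractions $v,c\in N$ and $t\in\{\pm1\}$ such that*
$$4h=2[v^*,v]+t+3c.$$

*Proof.* Let $p$ be the spectral projection of $h$ for $[0,1]$, so that $p-1\le h\le p$. In a factor, either $p\precsim1-p$ or $1-p\precsim p$. Replacing $(h,p)$ by $(-h,1-p)$ and $(v,t,c)$ by $(v^*,-t,-c)$ if necessary, we may assume the former. Choose $v$ with $v^*v=p$ and $q:=vv^*\le1-p$. Then
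$$-4\le2(p+q)-4\le4h-2(p-q)\le2(p+q)\le2.$$
Thus $4h-2[v^*,v]$ is within distance $3$ of $t=-1$. ∎

**Proof of Theorem A for countably incomplete $\mathcal U$.** First let $h$ be a self-adjoint contraction in one bundle $M_i$, and let $\varepsilon>0$. For each $\lambda\in K_i$, Lemma 2 and Kaplansky's theorem give contractions $v_\lambda,c_\lambda\in M_i$ and a sign $t_\lambda$ such that
$$r_\lambda=4h-2[v_\lambda^*,v_\lambda]-t_\lambda-3c_\lambda$$
satisfies $\|r_\lambda\|_{2,\mu}<\varepsilon$ at $\mu=\lambda$. By continuity, this holds for all $\mu$ in a neighbourhood $U_\lambda$.

Apply Lemma 1 and form the contractions
$$w_j=\sum_{s\in S_j}g_s^{1/2}v_{\lambda_s},\qquad z=\sum_sg_st_{\lambda_s}\in C(K_i),\qquad c=\sum_sg_sc_{\lambda_s}.$$
The $g_s$ with $s\in S_j$ are central and pairwise orthogonal, so
$$4h-2\sum_{j=0}^d[w_j^*,w_j]-z-3c=\sum_sg_sr_{\lambda_s}.$$
In each fibre, the right side is a convex combination of elements of 2-norm less than $\varepsilon$. Hence its 2-norm is at most $\varepsilon$.

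Now let $h\in\mathcal M$ be a self-adjoint contraction, and lift it to self-adjoint contractions $h_i\in M_i$. Apply the above to each $h_i$, with tolerances $\varepsilon_i\to0$ along $\mathcal U$. This gives an exact identity in $\mathcal M$:
$$4h=2\sum_{j=0}^d[w_j^*,w_j]+z+3c,\qquad E(z)=z,\quad\|c\|\le1.$$
For $\tau\in T(\mathcal M)$, the hermitian functional $\varphi=\tau-\tau\circ E$ vanishes on commutators and on $z$. Therefore
$$4|\varphi(h)|=3|\varphi(c)|\le3\|\varphi\|.$$
Taking the supremum over $h$ gives $4\|\varphi\|\le3\|\varphi\|$. So $\varphi=0$, which is (1). ∎

## 4. Every ultrafilter, and the trace problem

In Section 3 the ultrafilter removed the 2-norm error. Here the completeness of the bundle removes it.

**Lemma 3.** *Let $M$ be a factorial W\*-bundle over $K$, with $\dim K\le d$. Let $b\in M_+$ and $m\ge1$ be an integer. Suppose that for every $\lambda$ the support projection $q_\lambda$ of $\pi_\lambda(b)$ has trace at least $1/m$. Then there are $v_1,\dots,v_{m(d+1)}\in M$ with*
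$$\sum_kv_k^*v_k=1\qquad\text{and}\qquad\pi_\lambda(v_kv_k^*)\le q_\lambda\quad\text{for all }k,\lambda.$$

*Proof.* We show that a generic column $(b^{1/2}x_k)_k$ is injective in every fibre, and then take its polar part. For a finite tuple $x=(x_k)$, put
$$R_n(x)=\Big(1+n\sum_kx_k^*bx_k\Big)^{-1}.$$
This decreases when $n$ increases or when entries are appended to $x$. By the resolvent identity, it is continuous in $x$, both in norm and, on bounded sets, in each $\|\cdot\|_{2,\lambda}$.

*Step 1: one fibre.* Let $x\in M^m$, $\lambda\in K$ and $\varepsilon,\delta>0$. We claim that $\tau_\lambda(R_n(x+y))<\delta$ for some $n$ and some $y\in M^m$ with entries of norm at most $\varepsilon$.

Work in $N_\lambda$, omit $\pi_\lambda$ from the notation, and write $q=q_\lambda$. Let $qx=u|qx|$ be the polar decomposition of the column $(qx_k)_k$. Since $m\tau_\lambda(q)\ge1$,
$$(\tau_\lambda\otimes\operatorname{Tr})(q\otimes1_m-uu^*)\ge\tau_\lambda(1-u^*u).$$
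By comparison of projections in the finite factor $N_\lambda\otimes M_m(\mathbb C)$, the partial isometry $u$ extends to a column $w$ with $w^*w=1$, $qw=w$ and $qx=w|qx|$. Then
$$q(x+\varepsilon w)=w(|qx|+\varepsilon)$$
is injective, and hence so is $b^{1/2}(x+\varepsilon w)$. Thus $\tau_\lambda(R_n(x+\varepsilon w))<\delta$ for some $n$. Approximating the entries of $w$ by contractions from $M$ proves the claim.

*Step 2: all fibres.* For $\delta>0$, the set
$$O_\delta=\{x\in(M^m)^{d+1}:\|E(R_n(x))\|<\delta\text{ for some }n\}$$
is open in the norm topology. We show that it is dense.

Let $x=(x^0,\dots,x^d)$ and $\varepsilon>0$. For each $\lambda$, Step 1 and continuity give an integer $n_\lambda$, a neighbourhood $U_\lambda$, and tuples $y^0_\lambda,\dots,y^d_\lambda\in M^m$ with entries of norm at most $\varepsilon$, such that
$$E\big(R_{n_\lambda}(x^j+y^j_\lambda)\big)<\delta\quad\text{on }U_\lambda,\qquad j=0,\dots,d.$$
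Apply Lemma 1 and put
$$\tilde x^j=x^j+\sum_{s\in S_j}\min\{1,(d+1)g_s\}\,y^j_{\lambda_s}.$$
This moves each entry by at most $\varepsilon$.

At any $\mu\in K$, at most $d+1$ of the $g_s$ are nonzero. So $g_s(\mu)\ge1/(d+1)$ for some $j$ and some $s\in S_j$. Then $\mu\in U_{\lambda_s}$, and $\tilde x^j$ equals $x^j+y^j_{\lambda_s}$ in the fibre at $\mu$. With $n=\max_sn_{\lambda_s}$, we get
$$\tau_\mu(R_n(\tilde x))\le\tau_\mu(R_n(\tilde x^j))<\delta.$$
Hence $\tilde x\in O_\delta$.

*Step 3: the polar part.* By Baire's theorem, choose $x\in\bigcap_{l\ge1}O_{1/l}$, with entries $x_1,\dots,x_{m(d+1)}$. Writing $R_n=R_n(x)$, we have $\|E(R_n)\|\to0$. Put
$$H=\sum_kx_k^*bx_k,\qquad v_{k,n}=b^{1/2}x_k(H+1/n)^{-1/2}.$$
Then $\sum_kv_{k,n}^*v_{k,n}=1-R_n$, and for $l\ge n$,
$$\sum_k|v_{k,l}-v_{k,n}|^2=\big((1-R_l)^{1/2}-(1-R_n)^{1/2}\big)^2\le R_n.$$
So each $(v_{k,n})_n$ is a 2-norm Cauchy sequence of contractions, and converges to a contraction $v_k\in M$. In the limit, $\sum_kv_k^*v_k=1$ and $q_\lambda\pi_\lambda(v_k)=\pi_\lambda(v_k)$. ∎

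**Proof of Theorem B.** Let $a\in M_i$ with $0\le a\le1$. Put
$$f=\big(E_i(a)-\tfrac25\big)_+,\qquad b=\big(a-\tfrac15\big)_++\big(\tfrac25-E_i(a)\big)_+,$$
and let $q_\lambda$ be the support of $\pi_\lambda(b)$.

If $\tau_\lambda(a)<\frac25$, then $q_\lambda=1$ and $f(\lambda)=0$. Otherwise $q_\lambda$ is the spectral projection of $\pi_\lambda(a)$ for $(\frac15,1]$, so $\frac15q_\lambda\le\pi_\lambda(a)\le q_\lambda+\frac15$. In both cases,
$$\tau_\lambda(q_\lambda)\ge\tfrac15\qquad\text{and}\qquad f(\lambda)q_\lambda\le5\pi_\lambda(a).$$
Apply Lemma 3 with $m=5$. The $5(d+1)$ contractions $u_k=f^{1/2}v_k$ satisfy
$$E_i(a)-\tfrac25\le\sum_ku_k^*u_k,\qquad\sum_ku_ku_k^*\le25(d+1)\,a.$$
Their number does not depend on $i$, so the construction can be carried out coordinatewise in $A=\prod_iM_i$. Hence every trace $\sigma$ on $A$ satisfies
$$\sigma(E(a))\le\tfrac25+25(d+1)\,\sigma(a)\qquad(a\in A,\ 0\le a\le1).\tag{2}$$

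Suppose that $\tau\ne\tau\circ E$ for some $\tau\in T(A)$. Let $\varphi$ be the positive multiple of $\tau-\tau\circ E$ of norm $2$, and let $\varphi=\varphi_+-\varphi_-$ be its Jordan decomposition. By uniqueness of this decomposition, $\varphi_\pm$ are invariant under unitary conjugation, so they are tracial. They are states because $\varphi(1)=0$. Also $\varphi_+\circ E=\varphi_-\circ E$, because $\varphi\circ E=0$.

For $0\le a\le1$, two applications of (2) now give
$$1=\varphi_+(E(1-a))+\varphi_-(E(a))\le\tfrac45+25(d+1)\big(1-\varphi(a)\big).$$
But $\sup_{0\le a\le1}\varphi(a)=\|\varphi\|/2=1$, a contradiction. ∎

**Proof of Theorem A for arbitrary $\mathcal U$.** The quotient map $\prod_iM_i\to\mathcal M$ intertwines the expectations. Pulling back a trace on $\mathcal M$ and applying Theorem B gives (1). ∎
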